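# A short entropy proof of the fast relaxation of a viscous vortex in an external flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donati and Gallay proved that a viscous point vortex in a smooth planar flow stays close to an explicit deformed Gaussian at high Reynolds number, and that a circular Gaussian vortex relaxes rapidly to the same profile. We derive both theorems from one relative entropy inequality, with no adapted weight and no bootstrap argument. The enhanced dissipation needed for the second theorem is proved directly from a one-dimensional commutator inequality, without resolvent estimates. The proof also improves the relaxation exponent from $\delta^{-1/3}$ to $\delta^{-4/9}$, and the relative error after relaxation from $\delta^{1/6}|\log\delta|^{1/2}$ to $\delta^{1/5}$, where $\delta$ is the inverse Reynolds number.

## 1. Introduction

### 1.1. The problem

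Let $f:\mathbb R^2\times[0,T]\to\mathbb R^2$ be smooth, divergence-free and bounded with all its derivatives, with $Df\not\equiv0$. We consider
$$
\partial_t\omega+(K\omega+f)\cdot\nabla\omega=\nu\Delta\omega,\qquad K\omega=k*\omega,\qquad k(x)=\frac{x^\perp}{2\pi|x|^2}.\tag{1.1}
$$
Fix a circulation $\Gamma>0$ and set
$$
T_0=\|Df\|_\infty^{-1},\quad d=\sqrt{\Gamma T_0},\quad \delta=\frac\nu\Gamma,\quad \varepsilon(t)=\frac{\sqrt{\nu t}}d,\quad 
\mathcal K=\frac{T_0}d\sum_{m=0}^2\sum_{j=0}^4T_0^md^j\|\partial_t^mD^jf\|_\infty .
$$
For $\xi\in\mathbb R^2$ with polar coordinates $(r,\theta)$, we write throughout
$$
s=\frac{r^2}4,\qquad G=\frac{e^{-s}}{4\pi},\qquad \sigma=\frac{1-e^{-s}}s,\qquad h=\frac{e^{-s}}\sigma=\frac s{e^s-1}.
$$

Given $z_0\in\mathbb R^2$ and $t_0\in[0,T)$, let $\omega$ be the solution of (1.1) with
$$
\omega(x,t_0)=\frac\Gamma{\nu t_0}G\Big(\frac{x-z_0}{\sqrt{\nu t_0}}\Big)\quad\text{if }t_0>0,\qquad\qquad \omega(\cdot,0)=\Gamma\delta_{z_0}\quad\text{if }t_0=0 .
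$$
In the second case, $\omega$ is the unique mild solution that is bounded in $L^1$ and converges weakly to the Dirac mass.

Define the vortex position by
$$
z'(t)=f(z(t),t)+\nu t\,\Delta f(z(t),t),\qquad z(t_0)=z_0 .
$$
Let $a=\frac12(\partial_1f_1-\partial_2f_2)$ and $b=\frac12(\partial_1f_2+\partial_2f_1)$ be the strain rates at $(z(t),t)$, and put $\Theta=a\sin2\theta-b\cos2\theta$. Let $w_2=h\,(y+r^2/2)$, where $y(r)$ is the solution of
$$
-y''-\frac{y'}r+\Big(\frac4{r^2}-h\Big)y=\frac{r^2}2h
$$
that is $O(r^2)$ at $0$ and $O(r^{-2})$ at infinity. With $\xi=(x-z(t))/\sqrt{\nu t}$, the quantity to be estimated is
$$
\operatorname{Err}(t)=\frac1\Gamma\int_{\mathbb R^2}\Big|\omega(x,t)-\frac\Gamma{\nu t}G(\xi)-w_2(r)\Theta\Big|\,dx .
$$

### 1.2. Known results

Donati and Gallay [DG, Theorems 1.6 and 1.9] proved that, for small $\delta$,
$$
\operatorname{Err}(t)\le C\varepsilon(t)^2\big(\varepsilon(t)+\delta\big)\qquad\text{if }t_0=0,\tag{1.2}
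$$
$$
\operatorname{Err}(t)\le C\varepsilon(t)^2\Big\{\delta^{1/6}\big(\log\tfrac1\delta\big)^{1/2}+(t_0/t)^{c\delta^{-1/3}}\Big\}\qquad\text{if }t_0>0.\tag{1.3}
$$

Their proof develops the method of Gallay [Ga11]. The difference between the solution and an approximate solution is controlled by a bootstrap argument in a weighted $L^2$ space. Unless $T/T_0$ is small, the weight is non-radial, time-dependent and defined separately in three regions. The proof of (1.3) also uses the resolvent estimates of Li, Wei and Zhang [LWZ], Wei's Gearhart–Prüss theorem [We], and logarithmic Biot–Savart estimates from [Ga18].

To my knowledge this is the only existing proof of (1.2) and (1.3). Later work on related problems [Ng1, Ng2, DT] also uses energy estimates with weights defined region by region.

### 1.3. What is new

**Theorem.** *There are $C,\delta_*>0$, depending only on $T/T_0$ and $\mathcal K$, and an absolute constant $c>0$, with the following property. If $0<\delta<\delta_*$, $t_0\in[0,T)$, $t\in[t_0,T]$ and $t>0$, then*
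$$
\operatorname{Err}(t)\le C\varepsilon(t)^2\big(\varepsilon(t)+\delta\big)+C\varepsilon(t_0)^2\Big\{\delta^{1/5}+(t_0/t)^{\beta}\Big\},\qquad\beta=c\,\delta^{-4/9}.
$$

For $t_0=0$ this is (1.2). For $t_0>0$ it implies (1.3), because $\varepsilon(t_0)\le\varepsilon(t)\le C\delta^{1/2}$.

The main contribution is the proof. We keep the classical approximate solution of [TK, Ga11, DG], which we rederive in Section 3. The two difficult steps are replaced.

1. **Stability (Section 4).** Since $\omega>0$, we can measure the error by relative entropy. The self-interaction of the perturbation then disappears, and the large linear term cancels by symmetry. Terms of quadratic growth, such as the strain, are controlled by the entropy itself, however large their coefficient. One Gronwall inequality therefore covers every $T$.

2. **Enhanced dissipation (Section 5).** Only the angular mode 2 has to decay. On that mode the linearized Euler operator, including its nonlocal part, has a positive commutator with $\partial_r$. A three-term hypocoercive functional then gives the decay.

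The exponent $4/9$ does not contradict the optimality of $1/3$ in [LWZ], which concerns all data in a Gaussian $L^2$ space. Our data also satisfy a pointwise bound. We do not reprove the general result of [LWZ], nor the intermediate weighted $L^2$ bounds of [DG].

**Sources of the ideas.** Entropy relative to $G$ was used as a Lyapunov function for $f=0$ by Gallay and Wayne [GW]. Symmetrizing the Biot–Savart kernel against $\nabla\log\rho$ is familiar from the entropy method for propagation of chaos [JW, FW]. Inequality (4.2) is a weighted Pinsker inequality as in [BV]. The functional in Section 5 is of the type used in [Vi, GGN]. For shear flows, nonlocal terms were treated by positive commutators in [GNRS] and by hypocoercivity in [WZ].

## 2. Preliminaries

We measure lengths in units of $d$ and times in units of $T_0$. Then
$$
\Gamma=T_0=d=1,\qquad \nu=\delta,\qquad \varepsilon^2=\delta t .
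$$
Constants $C$ depend only on $T$ and $\mathcal K$, and $\delta$ is assumed small in terms of these. We set
$$
\gamma=\varepsilon^2(\varepsilon+\delta),\qquad R=\log(1/\delta),\qquad\langle\xi\rangle=(1+|\xi|^2)^{1/2},\qquad\|\varphi\|_G^2=\int G\varphi^2\,d\xi .
$$
Every power of $R$ is dominated by every negative power of $\delta$, and $e^{-R^2/16}$ is dominated by every positive power of $\delta$.

### Standard facts

Besides basic elliptic and parabolic theory, we use only the following.

**(F1)** For $t>t_0$, the solution is positive and smooth and has mass $1$. It decays rapidly in $x$ with its derivatives, locally uniformly in $t$ (up to $t=t_0$ if $t_0>0$). Moreover $\|\omega(t)\|_\infty\le C/(\nu t)$ with $C$ absolute. If $t_0=0$, then $\int|x-z_0|^2\omega\,dx\le C_\nu t$, where $C_\nu$ may depend on $\nu$.

These facts belong to the Cauchy theory [GMO, GG, CL], which the smooth drift $f$ does not affect. The $L^\infty$ bound is Nash's estimate for a divergence-free drift, combined with the maximum principle when $t_0>0$. The moment bound comes from $\frac d{dt}\int|x-z_0|^2\omega=4\nu+2\int(x-z_0)\cdot f\,\omega$. Both pass to the Dirac solution, which is a limit of solutions with smooth nonnegative data.

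**(F2)** For probability densities $\Omega$ and $\rho$, let
$$
H(\Omega|\rho)=\int\Omega\log\frac\Omega\rho,\qquad I(\Omega|\rho)=\int\Omega\Big|\nabla\log\frac\Omega\rho\Big|^2 .
$$
If $\frac12G\le\rho\le\frac32G$, then $H(\Omega|\rho)\le3I(\Omega|\rho)$. This is the Gaussian logarithmic Sobolev inequality $H(\cdot|G)\le I(\cdot|G)$ of Gross [Gr], combined with the Holley–Stroock perturbation lemma [HS].

**(F3)** For $2<p\le\infty$, Hölder's inequality gives $\|KF\|_\infty\le C_p(\|F\|_1+\|F\|_p)$.

### Self-similar variables

Write $\omega(x,t)=\varepsilon^{-2}\Omega(\xi,t)$. Then $\Omega$ is a probability density, $\|\Omega\|_\infty\le C$, and
$$
t\partial_t\Omega+\delta^{-1}(K\Omega+E)\cdot\nabla\Omega=\mathcal L\Omega,\qquad \mathcal L=\Delta+\tfrac12\xi\cdot\nabla+1,\tag{2.1}
$$
where $E=\varepsilon\big(f(z+\varepsilon\xi,t)-z'\big)$. By Taylor's formula,
$$
|E|\le C\varepsilon^2\langle\xi\rangle,\qquad |E-\varepsilon^2E_2-\varepsilon^3E_3-\varepsilon^4E_4|\le C\varepsilon^5|\xi|^4.\tag{2.2}
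$$
Here $E_2=Df[\xi]$, $E_3=\frac12D^2f[\xi,\xi]-\Delta f$ and $E_4=\frac16D^3f[\xi,\xi,\xi]$, with derivatives evaluated at $(z(t),t)$. All these fields are divergence-free.

A function has *mode $n$* if it has the form $F=\operatorname{Re}(\hat F(r)e^{in\theta})$. If $n\ge1$ and $F$ decays rapidly, then $KF=-\nabla^\perp\psi$, where $\psi=(-\Delta)^{-1}F$ has mode $n$ and
$$
\hat\psi(r)=\frac1{2n}\int_0^\infty\min\Big(\frac r{r'},\frac{r'}r\Big)^n\hat F(r')\,r'dr'.\tag{2.3}
$$

Define operators $L$ and $A$ by
$$
\mathcal L(G\varphi)=G\,L\varphi,\qquad KG\cdot\nabla(G\varphi)+K(G\varphi)\cdot\nabla G=G\,A\varphi .
$$
Then $L=\Delta-\frac12\xi\cdot\nabla$. Since $KG=\frac\sigma{8\pi}\xi^\perp$ and $\xi\cdot\nabla^\perp=-\partial_\theta$,
$$
A\varphi=\frac\sigma{8\pi}\partial_\theta\varphi-\frac12\,\xi\cdot K(G\varphi)=\frac1{8\pi}\partial_\theta\Big(\sigma\varphi-(-\Delta)^{-1}(e^{-s}\varphi)\Big).\tag{2.4}
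$$

## 3. The approximate solution

For $\rho=G(1+\varphi)$ we have $\delta(t\partial_t-\mathcal L)\rho+(K\rho+E)\cdot\nabla\rho=G\,\mathcal R(\varphi)$, where
$$
\mathcal R(\varphi)=\delta(t\partial_t-L)\varphi+A\varphi-\tfrac12\xi\cdot E+\big(K(G\varphi)+E\big)\cdot\big(\nabla\varphi-\tfrac12\xi\varphi\big).\tag{3.1}
$$
To make this small we need to invert $A$. Let $\mathcal P$ be the space of smooth functions on $\mathbb R^2$ whose derivatives of all orders grow at most polynomially.

**Lemma 1.** *Let $p\in\mathcal P$ have mode $n\ge2$, or let $p=(s-2)\ell(\xi)$ with $\ell$ linear. There is a function $\psi$ of the same mode, linear in $p$ and bounded with all its derivatives, such that $\psi=(-\Delta)^{-1}\big(h(\psi+p)\big)$. The function $Jp:=4\pi(\psi+p)/\sigma$ belongs to $\mathcal P$ and satisfies $AJp=\frac12\partial_\theta p$.*

*Proof.* Let $n\ge2$. By (2.3), the map $\psi\mapsto(-\Delta)^{-1}(h\psi)$ acts on bounded functions of mode $n$ with norm at most
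$$
\frac1{2n}\int_0^\infty h\,r\,dr=\frac{\pi^2}{6n}<1 .
$$
So the equation has a unique bounded solution.

Let $p=(s-2)\ell$, and take $\psi=\ell\,\sigma\,\kappa(s)$ with $\kappa(s)=\int_0^se^{-s'}\sigma(s')^{-2}ds'$. We have $\Delta(\ell\,v(s))=\ell\,\partial_s^2(sv)$ for any $v$, and $\partial_s^2(s\sigma)=-h\sigma$. Hence
$$
-\Delta\psi-h\psi=-\frac{\ell}{s\sigma}\,\partial_s\big(s^2\sigma^2\partial_s\kappa\big)=-\frac\ell{s\sigma}\,\partial_s(s^2e^{-s})=hp .
$$
Thus $\psi-(-\Delta)^{-1}(h(\psi+p))$ is a bounded harmonic function of mode 1, so it vanishes.

In both cases $h$ and $hp$ are Schwartz functions, and interior elliptic estimates bound all derivatives of $\psi$. The claims about $Jp$ follow from $1/\sigma=s+h$ and (2.4). ∎

We extend $J$ by linearity and construct three profiles.

**Second order.** We have $E_2=\nabla^\perp\big(\frac{r^2}2(c_0-\Theta)\big)$, where $c_0=\frac12(\partial_1f_2-\partial_2f_1)$. So $\varphi_2:=J(r^2\Theta/2)$ solves $A\varphi_2=\frac12\xi\cdot E_2$. The corresponding $\psi$ in Lemma 1 is $y(r)\Theta$, with $y$ as in Section 1.1. Therefore $G\varphi_2=w_2\Theta$, and
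$$
\operatorname{Err}(t)=\|\Omega-G-\varepsilon^2G\varphi_2\|_1.\tag{3.2}
$$

**Third order.** Write $\frac12D^2f[\xi,\xi]=\nabla^\perp Q$ with $Q$ a homogeneous cubic. Then $E_3=\nabla^\perp(Q-\Delta Q)$. Decompose $Q=Q_3+s\ell$, where $Q_3$ is harmonic of mode 3 and $\ell$ is linear. Then $Q-\Delta Q=Q_3+(s-2)\ell$, so Lemma 1 applies. The profile $\varphi_3:=-J(Q-\Delta Q)$ solves $A\varphi_3=\frac12\xi\cdot E_3$.

**Fourth order.** Consider the element of $\mathcal P$ given by
$$
q=-(1+t\partial_t-L)\varphi_2+\tfrac t2\,\xi\cdot E_4-t\,G^{-1}\big(K(G\varphi_2)+E_2\big)\cdot\nabla(G\varphi_2).
$$
It contains only the modes 2 and 4:

- The first term has mode 2.
- The second is the $\theta$-derivative of a homogeneous quartic.
- In the third, $K(G\varphi_2)+E_2=\nabla^\perp\big(\frac{c_0}2r^2-(y+\frac{r^2}2)\Theta\big)$ and $G\varphi_2=w_2\Theta$. So this term is a combination of $\partial_\theta\Theta$ and $\Theta\,\partial_\theta\Theta$ with radial coefficients.

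Hence $q=\frac12\partial_\theta p$ for some $p\in\mathcal P$ with modes 2 and 4, and $\varphi_4:=Jp$ solves $A\varphi_4=q$.

Each $\varphi_j$ is a finite linear combination of fixed elements of $\mathcal P$. The coefficients and their time derivatives are bounded by $C$. Put
$$
\varphi^\sharp=\varepsilon^2\varphi_2+\varepsilon^3\varphi_3+\delta\varepsilon^2\varphi_4,
$$
and insert this and (2.2) into (3.1). Since $t\partial_t\varepsilon^2=\varepsilon^2$ and $\varepsilon^4=t\,\delta\varepsilon^2$, the three profile equations cancel the terms of order $\varepsilon^2$, $\varepsilon^3$, $\delta\varepsilon^2$ and $\varepsilon^4$. Every remaining term contains a factor $\delta\varepsilon^3$, $\delta^2\varepsilon^2$ or $\varepsilon^5=t\,\delta\varepsilon^3$. Thus, for some absolute $N$,
$$
|\mathcal R(\varphi^\sharp)|\le C\delta\gamma\langle\xi\rangle^N.\tag{3.3}
$$

To obtain a positive density we truncate. Let $\chi(\xi)=\chi_0(|\xi|/R)$, where $0\le\chi_0\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. From now on,
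$$
\varphi=\chi\varphi^\sharp,\qquad\rho=G(1+\varphi),\qquad S=\delta^{-1}\mathcal R(\varphi).
$$

**Lemma 2.** *The function $\rho$ is a probability density, and:*

*(a) $|\nabla^j\varphi|\le C\varepsilon^2\langle\xi\rangle^{4-j}$ for $j=0,1,2$, and $|\varphi|\le C\varepsilon^2R^4\le\frac14$;*

*(b) $\|\varphi-\varepsilon^2\chi\varphi_2\|_G+\|\varphi-\varepsilon^2\varphi_2\|_G\le C\gamma$;*

*(c) $|S|\le Ct\langle\xi\rangle^2$ and $\int S^2e^{-|\xi|^2/8}d\xi\le C\gamma^2$.*

*Proof.* The function $\varphi_2=4\pi(s+h)(y+r^2/2)\Theta$ is a quartic polynomial plus a function whose derivatives of all orders are $O(\langle\xi\rangle^2)$. On the support of $\chi$, the terms $\varepsilon^3\varphi_3$ and $\delta\varepsilon^2\varphi_4$ and their first two derivatives are $O(\varepsilon^2)$, because $\varepsilon+\delta$ absorbs any power of $R$. As $|\nabla^j\chi|\le C\langle\xi\rangle^{-j}$, this proves (a). Since $\varphi$ has zero angular mean, $\int\rho=1$. Part (b) follows from $\|(1-\chi)\varphi_2\|_G\le C\delta$.

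For (c), we have $\|K(G\varphi)\|_\infty\le C\varepsilon^2$ by (F3), and $\sigma\le C\langle\xi\rangle^{-2}$. By (a), (2.2) and (2.4), the two middle terms of (3.1) are $O(\varepsilon^2\langle\xi\rangle^2)$. The other two are bounded by $C\delta\varepsilon^2$ times a power of $R$. Dividing by $\delta$ gives $|S|\le Ct\langle\xi\rangle^2$. The region $|\xi|\ge R$ therefore contributes at most $Ct^2\delta^4\le C\gamma^2$ to the integral.

For $|\xi|<R$,
$$
\mathcal R(\varphi)-\mathcal R(\varphi^\sharp)=K\big(G(\chi-1)\varphi^\sharp\big)\cdot\big(\nabla\varphi-\tfrac12\xi(1+\varphi)\big)=O\big(\delta^2\varepsilon^2\langle\xi\rangle\big)
$$
by (F3). With (3.3), this gives $|S|\le C\gamma\langle\xi\rangle^N$ there, which completes the proof. ∎

## 4. The entropy inequality, and the case $t_0=0$

Let $\tilde\rho$ be a probability density with $\frac12G\le\tilde\rho\le\frac32G$. Write $w=\Omega-\tilde\rho$, $H=H(\Omega|\tilde\rho)$ and $I=I(\Omega|\tilde\rho)$. For every function $\zeta\ge0$ and every $\lambda>0$,
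$$
\int|w|\,\zeta\le\lambda H+\frac1\lambda\int G\,\zeta^2e^{\zeta/\lambda}.\tag{4.1}
$$
To see this, take $v=\operatorname{sgn}(w)\,\zeta/\lambda$ in Young's inequality
$$
wv\le\Big(\Omega\log\frac\Omega{\tilde\rho}-\Omega+\tilde\rho\Big)+\tilde\rho\,(e^v-1-v),
$$
use $e^v-1-v\le\frac12v^2e^{|v|}$, and integrate.

The choice $\zeta=\langle\xi\rangle^2$, $\lambda=8+H^{-1/2}$ gives $\|\langle\xi\rangle^2w\|_1\le C(H+\sqrt H)$. Since also $\|w\|_1\le2$, we obtain
$$
\|w\|_1\le C\sqrt H,\qquad\|w\|_1\,\|\langle\xi\rangle^2w\|_1\le CH.\tag{4.2}
$$

We shall compare $\Omega$ with $\rho+G\eta$, where $\eta$ solves the linearized equation
$$
t\partial_t\eta=L\eta-\delta^{-1}A\eta.\tag{4.3}
$$
For the point vortex only $\eta=0$ is needed, and then $W=0$ in the next statement.

**Proposition 3.** *Let $\eta$ be a smooth mode 2 solution of (4.3) with bounded spatial derivatives and $|\eta|\le\frac14$. Let $\tilde\rho=\rho+G\eta$. Then*
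$$
tH'+\tfrac18H\le CtH+C\gamma^2+C\int GW^2+C\int|w|\,(W+W^2),\tag{4.4}
$$
*where*
$$
W=\delta^{-1}\Big[\big(|K(\Omega-G)|+|E|+\langle\xi\rangle|Kw|\big)|\eta|+|\varphi|\,|K(G\eta)|\Big].
$$

*Proof.* By Lemma 2, $\tilde\rho$ is a probability density between $\frac12G$ and $\frac32G$. Let
$$
\mathcal T=t\partial_t+\delta^{-1}(K\Omega+E)\cdot\nabla-\mathcal L .
$$
This is a Fokker–Planck operator in divergence form, and $\mathcal T\Omega=0$. Integration by parts, justified by (F1), gives the usual relative entropy identity, in which the drift cancels:
$$
tH'+I=-\int\frac\Omega{\tilde\rho}\,\mathcal T\tilde\rho=-\int\frac w{\tilde\rho}\,\mathcal T\tilde\rho .\tag{4.5}
$$
The second equality uses $\int\mathcal T\tilde\rho=0$.

By the definition of $S$ and by (4.3),
$$
\mathcal T\rho=GS+\delta^{-1}K(w+G\eta)\cdot\nabla\rho,
$$
$$
\mathcal T(G\eta)=\delta^{-1}\big[(K(\Omega-G)+E)\cdot\nabla(G\eta)-K(G\eta)\cdot\nabla G\big].
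$$
Adding these, we find
$$
\mathcal T\tilde\rho=GS+\delta^{-1}Kw\cdot\nabla\rho+\nabla\cdot(GV),\qquad V=\delta^{-1}\big[(K(\Omega-G)+E)\eta+\varphi K(G\eta)\big].
$$
We estimate the contributions of the three terms to (4.5).

*The residual.* Apply (4.1) with $\zeta=2|S|$ and $\lambda=\frac1{24}+Ct$. By Lemma 2(c), we can choose $C$ so that $\zeta/\lambda\le\langle\xi\rangle^2/8$. Hence
$$
\Big|\int\frac w{\tilde\rho}\,GS\Big|\le\big(\tfrac1{24}+Ct\big)H+C\gamma^2 .
$$

*The interaction term.* Write $\nabla\rho/\tilde\rho=(1-G\eta/\tilde\rho)\nabla\log\rho$. Since $|\nabla\log\rho|\le C\langle\xi\rangle$, the part containing $\eta$ contributes at most $C\int|w|W$. As $k$ is odd, the other part is, up to sign,
$$
\frac1\delta\int w\,Kw\cdot\nabla\log\rho=\frac1{2\delta}\iint k(\xi-\xi')\cdot\big(\nabla\log\rho(\xi)-\nabla\log\rho(\xi')\big)\,w(\xi)w(\xi')\,d\xi\,d\xi' .
$$
Now $\nabla\log\rho=-\frac12\xi+\nabla\log(1+\varphi)$. The term $-\frac12\xi$ drops out, because $k(x)\cdot x=0$. By Lemma 2(a), $|\nabla^2\log(1+\varphi)|\le C\varepsilon^2\langle\xi\rangle^2$. The factor multiplying $w(\xi)w(\xi')$ is therefore bounded by $C\varepsilon^2(\langle\xi\rangle^2+\langle\xi'\rangle^2)$. By (4.2) and $\varepsilon^2=\delta t$, the whole expression is at most $CtH$ in absolute value.

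*The divergence term.* Since $|V|\le W$ and $\Omega\le\frac32G+|w|$,
$$
-\int\frac w{\tilde\rho}\,\nabla\cdot(GV)=\int\Omega\,\frac G{\tilde\rho}\,V\cdot\nabla\log\frac\Omega{\tilde\rho}\le\frac12I+2\int\Omega W^2\le\frac12I+3\int GW^2+2\int|w|W^2 .
$$

Finally, $\frac12I\ge\frac16H$ by (F2), and $\frac16-\frac1{24}=\frac18$. ∎

Take $\eta=0$ and write $H_0(t)=H(\Omega(t)|\rho(t))$. Since $\int_0^t\gamma(t')^2\,dt'/t'\le\gamma(t)^2$, Gronwall's lemma gives
$$
H_0(t)\le C\Big(\frac{t_1}t\Big)^{1/8}H_0(t_1)+C\gamma(t)^2\qquad\text{for }t_0\le t_1\le t\le T,\ t_1>0.\tag{4.6}
$$
No smallness of $H_0(t_1)$ is required.

**Proof of the Theorem for $t_0=0$.** Since $\rho\ge G/2$,
$$
H_0(t_1)\le\log\big(8\pi\|\Omega(t_1)\|_\infty\big)+\frac14\int|\xi|^2\Omega(t_1)\,d\xi .
$$
For fixed $\nu$ this stays bounded as $t_1\to0$, by (F1) and $|z(t_1)-z_0|\le Ct_1$. Letting $t_1\to0$ in (4.6) gives $H_0(t)\le C\gamma(t)^2$. By (3.2), (4.2) and Lemma 2(b),
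$$
\operatorname{Err}(t)\le\|\Omega-\rho\|_1+\|\varphi-\varepsilon^2\varphi_2\|_G\le C\gamma(t).\qquad∎
$$

## 5. Enhanced dissipation in mode 2

In this section all constants are absolute. In the time $\tau=\log(t/t_0)$, equation (4.3) reads
$$
\partial_\tau\eta+\frac\sigma{8\pi\delta}\,\partial_\theta\eta-L\eta=\frac1{2\delta}\,\xi\cdot K(G\eta).\tag{5.1}
$$
By (2.3) and (2.4), $A$ is bounded on the mode 2 functions in $C_b^j(\mathbb R^2)$, for every $j$. The Ornstein–Uhlenbeck semigroup $e^{\tau L}$ is bounded on these spaces too. So for mode 2 data $\eta_0\in C_c^\infty$, Duhamel's formula gives a global smooth mode 2 solution, with spatial derivatives bounded on bounded time intervals.

**Proposition 4.** *Suppose $\|\nabla\eta_0\|_G\le m$ and $\|\eta_0\|_\infty\le m\delta^{-1/2}$. Then, for small $\delta$ and all $\tau\ge0$,*
$$
\|\eta(\tau)\|_G\le Cm\big(e^{-\beta\tau}+\delta e^{-\tau/8}\big),\qquad\|\eta(\tau)\|_\infty\le Cm\,\delta^{-5/9},\qquad\beta=c\,\delta^{-4/9}.
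$$

### 5.1. Reduction to one dimension

Put $g=e^{-r^2/8}$ and $u=r^{1/2}g\,\hat\eta$. We work in $L^2((0,\infty),dr)$, with norm $\|\cdot\|$ and inner product $\langle u,v\rangle=\int u\bar v\,dr$. Primes denote $\partial_r$ and dots denote $\partial_\tau$. With $\alpha=1/(4\pi\delta)$, equation (5.1) becomes
$$
\dot u=-Du-i\alpha Bu,\qquad D=-\partial_r^2+\frac{15}{4r^2}+\frac{r^2}{16}-\frac12,\qquad Bu=\sigma u-g\Psi .
$$
Here, writing $F=gu$,
$$
\Psi(r)=\frac14\int_0^\infty\min\Big(\frac r{r_1},\frac{r_1}r\Big)^2(rr_1)^{1/2}F(r_1)\,dr_1,\qquad-\Psi''+\frac{15}{4r^2}\Psi=F.\tag{5.2}
$$
Both $D$ and $B$ are symmetric. At the origin, $u$ and $\Psi$ are $O(r^{5/2})$. At infinity, $u$ has Gaussian decay and $\Psi=O(r^{-3/2})$. The derivatives behave accordingly, so no boundary terms arise below.

Let $\mu=(e^s-1-s)/s^2$. Then $\sigma'=-\frac12r\mu g^2$, and $|\sigma'|$ is comparable to $\min(r,r^{-3})$. Define
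$$
X=\|u\|^2,\qquad Y=\langle Du,u\rangle,\qquad Z=\|Du\|^2,\qquad P=\operatorname{Im}\langle u',u\rangle,
$$
$$
M=\int|\sigma'||u|^2dr=\frac12\int r\mu|F|^2dr .
$$
We have $X=4\|\eta\|_G^2$ and $Y=4\|\nabla\eta\|_G^2$. The potential in $D$ is at least $\max(r^{-2},\frac14)$, so
$$
Y\ge\|u'\|^2+\|u/r\|^2,\qquad Y\ge X/4.\tag{5.3}
$$

### 5.2. Two commutator estimates

**Lemma 5.** *We have* (i) $2\operatorname{Re}\langle u',Bu\rangle\ge M/80$ *and* (ii) $|\operatorname{Im}\langle Bu,Du\rangle|\le C\sqrt{MY}$.

*Proof.* We first prove two facts about $\mu$:
$$
r^2\le9\mu,\qquad j_0:=\int_0^\infty\Big(\frac1\mu-\frac3{s^2}\Big)_+ds<1.\tag{5.4}
$$
Let $\mu_0=\frac12(1+s^2/12)^2$. Keeping six terms of $\mu=\sum_{n\ge0}s^n/(n+2)!$ gives
$$
\mu-\mu_0\ge\frac s6\Big(1-\frac s8\Big)^2+\frac{s^3}{8!}\big(8s^2-84s+231\big)\ge0,
$$
since the last quadratic has negative discriminant. The minimum of $\mu_0/s$ is $4/9$, attained at $s=2$. This proves the first fact.

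For the second, substitute $s=\sqrt{12}\,e^x$, so that $s^2/\mu_0=6/\cosh^2x$. By symmetry in $x$,
$$
j_0\le\frac{\sqrt3}2\int_{|\sinh x|<1}\Big(\frac2{\cosh^2x}-1\Big)\cosh x\,dx=\frac{\sqrt3}2(\pi-2)<0.99 .
$$

(i) Since $gu'=F'+\frac r4F$, integration by parts gives
$$
2\operatorname{Re}\langle u',Bu\rangle=M+2\operatorname{Re}\langle F,\Psi'\rangle-\tfrac12\operatorname{Re}\langle rF,\Psi\rangle .
$$
By the differential equation in (5.2), $2\operatorname{Re}\langle F,\Psi'\rangle=\frac{15}2\int r^{-3}|\Psi|^2dr$. Also
$$
\tfrac12r|F||\Psi|\le\tfrac25r\mu|F|^2+\frac{5r}{32\mu}|\Psi|^2 .
$$
Using $r\,dr=2\,ds$, we obtain
$$
2\operatorname{Re}\langle u',Bu\rangle\ge\frac M5-\int\Big(\frac{5r}{32\mu}-\frac{15}{2r^3}\Big)|\Psi|^2dr\ge\frac M5-\frac5{16}\,j_0\,\|\Psi\|_\infty^2 .
$$
Cauchy–Schwarz in (5.2), followed by $r^2\le9\mu$, gives
$$
|\Psi(r)|^2\le\frac1{16}\Big(\int_0^r\frac{r_1^2}{r^3}\,dr_1+\int_r^\infty\frac{r^5}{r_1^6}\,dr_1\Big)\|r^{3/2}F\|^2=\frac1{30}\|r^{3/2}F\|^2\le\frac35M .
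$$
Since $j_0<1$ and $\frac15-\frac3{16}=\frac1{80}$, (i) follows.

(ii) For the local part of $B$,
$$
|\operatorname{Im}\langle\sigma u,Du\rangle|=|\operatorname{Im}\langle\sigma'u,u'\rangle|\le C\sqrt{MY}.
$$
For the nonlocal part, (5.2) gives
$$
\|\Psi'\|^2+\tfrac{15}4\|\Psi/r\|^2=\langle F,\Psi\rangle\le\|rF\|\,\|\Psi/r\| .
$$
Since $r\le C\mu$, it follows that
$$
\langle D(g\Psi),g\Psi\rangle\le C\big(\|\Psi'\|^2+\|\Psi/r\|^2\big)\le C\|rF\|^2\le CM .
$$
Cauchy–Schwarz for the positive form of $D$ now yields $|\langle g\Psi,Du\rangle|\le C\sqrt{MY}$. ∎

### 5.3. Proof of Proposition 4

*Step 1: rough bounds.* Since $\dot X=-2Y\le-X/2$, we have
$$
\|\eta(\tau)\|_G\le2m\,e^{-\tau/4}.\tag{5.5}
$$
Formula (2.3) with $n=2$ gives
$$
|K(G\eta)|\le\frac Cr\int_0^\infty\min\Big(\frac r{r_1},\frac{r_1}r\Big)^2|G\hat\eta|(r_1)\,r_1dr_1\le C\min\big(r^{-1}\|G\eta\|_1,\|G\eta\|_2\big)\le\frac{C\|\eta\|_G}{\langle\xi\rangle}.\tag{5.6}
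$$
The maximum principle for (5.1) therefore yields
$$
\|\eta(\tau)\|_\infty\le m\delta^{-1/2}+\frac C\delta\int_0^\infty\|\eta\|_G\,d\tau'.\tag{5.7}
$$
In particular $\|\eta\|_\infty\le Cm/\delta$. With $r_*=\alpha^{2/27}$, we deduce
$$
\int_{r_*}^\infty|u|^2dr\le2\|\eta\|_\infty^2\,e^{-r_*^2/4}\le Cm^2\delta^4.\tag{5.8}
$$

*Step 2: the functional.* By Lemma 5 and (5.3),
$$
\dot Y=-2Z+2\alpha\operatorname{Im}\langle Bu,Du\rangle\le-2Z+C\alpha\sqrt{MY},
$$
$$
\dot P=2\alpha\operatorname{Re}\langle u',Bu\rangle-2\operatorname{Im}\langle u',Du\rangle\ge\frac\alpha{80}M-2\sqrt{YZ}.
$$
For a small constant $\kappa\in(0,1)$, let
$$
\Phi=X+\kappa\alpha^{-2/3}Y-\kappa\alpha^{-1/3}P .
$$
Since $|P|\le\sqrt{XY}$, we have $\frac12X\le\Phi\le2(X+\alpha^{-2/3}Y)$. Moreover,
$$
\dot\Phi\le-2Y+\kappa\Big(2\alpha^{-1/3}\sqrt{YZ}-2\alpha^{-2/3}Z\Big)+\kappa\Big(C\alpha^{1/3}\sqrt{MY}-\frac{\alpha^{2/3}}{80}M\Big).
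$$
The first bracket is at most $Y/2$. The second is at most $CY-\alpha^{2/3}M/160$. Fixing $\kappa$ small enough, we get
$$
\dot\Phi\le-c\,(Y+\alpha^{2/3}M).\tag{5.9}
$$

*Step 3: decay.* For $r\le r_*$ we have $r^{-2}+\alpha^{2/3}|\sigma'|\ge c\,\alpha^{4/9}$. Indeed, the first term suffices for $r\le\alpha^{-2/9}$, and $|\sigma'|\ge c\,\alpha^{-2/9}$ on $[\alpha^{-2/9},r_*]$. By (5.3) and (5.8),
$$
\Phi\le2(X+\alpha^{-2/3}Y)\le C\alpha^{-4/9}(Y+\alpha^{2/3}M)+Cm^2\delta^4 .
$$
So (5.9) implies $\dot\Phi\le-2\beta(\Phi-Cm^2\delta^4)$ with $\beta=c\,\delta^{-4/9}$. As $\Phi(0)\le Cm^2$, this gives
$$
\|\eta(\tau)\|_G\le Cm\,(e^{-\beta\tau}+\delta^2).
$$
Combining this with (5.5) and $\min(\delta^2,e^{-\tau/4})\le\delta e^{-\tau/8}$ proves the first claim. It follows that $\int_0^\infty\|\eta\|_G\,d\tau\le Cm\,\delta^{4/9}$, and (5.7) gives the second. ∎

## 6. Proof of the Theorem for $t_0>0$

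Now $\Omega(t_0)=G$. Write $\varepsilon_0=\varepsilon(t_0)$, and let $\eta$ solve (4.3) with
$$
\eta(t_0)=-\varepsilon_0^2\,\chi\,\varphi_2(t_0).
$$
Proposition 4 applies with $m=C\varepsilon_0^2\le C\delta$. In particular $|\eta|\le C\delta^{4/9}\le\frac14$, so Proposition 3 applies to $\tilde\rho=\rho+G\eta$. Recall that $H=H(\Omega|\tilde\rho)$ and $H_0=H(\Omega|\rho)$.

The inequality $\log x\le x-1$ gives $H(G|\rho)\le\int(G-\rho)^2/\rho$, and likewise for $\tilde\rho$. By Lemma 2(a) and (b),
$$
H_0(t_0)\le C\varepsilon_0^4,\qquad H(t_0)\le C\gamma(t_0)^2.\tag{6.1}
$$

*Step 1: the size of $W$.* By (4.6) and (6.1), $H_0\le C\delta^2$ on $[t_0,T]$. Since $\Omega$ and $\rho$ are bounded by $C$, we have pointwise
$$
(\Omega-\rho)^2\le C\Big(\Omega\log\frac\Omega\rho-\Omega+\rho\Big).
$$
Together with (4.2), this shows that $\Omega-\rho$ is $O(\delta)$ in $L^1\cap L^2$ and $O(1)$ in $L^\infty$. The same holds for $G\varphi$ and $G\eta$, hence for $\Omega-G$ and $w$. Interpolation and (F3) with $2/p=0.99$ give
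$$
\|K(\Omega-G)\|_\infty+\|Kw\|_\infty\le C\delta^{0.99}.
$$
Using also (2.2), Lemma 2(a), (5.6) and Proposition 4, we find
$$
W\le C\delta^{-0.01}\langle\xi\rangle\big(|\eta|+\|\eta\|_G\big)\le C\varepsilon_0^2\,\delta^{-2/3}\langle\xi\rangle\le C\delta^{1/3}\langle\xi\rangle.\tag{6.2}
$$

*Step 2: the source terms.* Apply (4.1) to the last term of (4.4), with $\zeta=C(W+W^2)$ and $\lambda=\frac18$. By (6.2), for small $\delta$ we have $\zeta/\lambda\le\langle\xi\rangle^2/8$ everywhere, and $W\le1$ for $|\xi|\le R$. The last two terms of (4.4) are therefore at most
$$
\frac18H+C\int_{|\xi|\le R}GW^2+C\int_{|\xi|>R}W^2\langle\xi\rangle^2e^{-|\xi|^2/8}\le\frac18H+C\delta^{-0.02}R^2\|\eta\|_G^2+C\varepsilon_0^4\delta^2 .
$$
Here we used the first bound of (6.2) inside the disc and the second bound outside it. Since $\varepsilon_0^4\delta^2\le\gamma^2$, inequality (4.4) becomes
$$
tH'\le CtH+C\gamma^2+C\delta^{-0.02}R^2\|\eta\|_G^2 .
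$$

*Step 3: conclusion.* Proposition 4 gives $\int_{t_0}^T\|\eta\|_G^2\,dt/t\le C\varepsilon_0^4\,\delta^{4/9}$. Since $\frac49-0.02>\frac25$, Gronwall's lemma and (6.1) yield
$$
H(t)\le C\gamma(t)^2+C\varepsilon_0^4\,\delta^{2/5}.
$$
Finally, by (3.2), (4.2), Lemma 2(b) and Proposition 4,
$$
\operatorname{Err}(t)\le\|w\|_1+\|\varphi-\varepsilon^2\varphi_2\|_G+\|\eta\|_G\le C\gamma(t)+C\varepsilon_0^2\Big\{\delta^{1/5}+(t_0/t)^\beta\Big\}.\qquad∎
$$

## References

[BV] F. Bolley, C. Villani, *Weighted Csiszár–Kullback–Pinsker inequalities and applications to transportation inequalities*, Ann. Fac. Sci. Toulouse Math. 14 (2005).

[CL] E. Carlen, M. Loss, *Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier–Stokes equation*, Duke Math. J. 81 (1995).

[DG] M. Donati, Th. Gallay, *Fast relaxation of a viscous vortex in an external flow*, arXiv:2503.20643.

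[DT] M. Dolce, A. Tirotta, *Long-time dynamics of viscous Gröbli triangles*, arXiv:2610.30038.

[FW] X. Feng, Z. Wang, *Quantitative propagation of chaos for 2D viscous vortex model on the whole space*, arXiv:2310.05156.

[Ga11] Th. Gallay, *Interaction of vortices in weakly viscous planar flows*, Arch. Ration. Mech. Anal. 200 (2011).

[Ga18] Th. Gallay, *Enhanced dissipation and axisymmetrization of two-dimensional viscous vortices*, Arch. Ration. Mech. Anal. 230 (2018).

[GG] I. Gallagher, Th. Gallay, *Uniqueness for the two-dimensional Navier–Stokes equation with a measure as initial vorticity*, Math. Ann. 332 (2005).

[GGN] I. Gallagher, Th. Gallay, F. Nier, *Spectral asymptotics for large skew-symmetric perturbations of the harmonic oscillator*, Int. Math. Res. Not. (2009).

[GMO] Y. Giga, T. Miyakawa, H. Osada, *Two-dimensional Navier–Stokes flow with measures as initial vorticity*, Arch. Ration. Mech. Anal. 104 (1988).

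[GNRS] E. Grenier, T. Nguyen, F. Rousset, A. Soffer, *Linear inviscid damping and enhanced viscous dissipation of shear flows by using the conjugate operator method*, J. Funct. Anal. 278 (2020).

[Gr] L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math. 97 (1975).

[GW] Th. Gallay, C. E. Wayne, *Global stability of vortex solutions of the two-dimensional Navier–Stokes equation*, Comm. Math. Phys. 255 (2005).

[HS] R. Holley, D. Stroock, *Logarithmic Sobolev inequalities and stochastic Ising models*, J. Stat. Phys. 46 (1987).

[JW] P.-E. Jabin, Z. Wang, *Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels*, Invent. Math. 214 (2018).

[LWZ] T. Li, D. Wei, Z. Zhang, *Pseudospectral and spectral bounds for the Oseen vortices operator*, Ann. Sci. Éc. Norm. Supér. 53 (2020).

[Ng1] Trinh T. Nguyen, *Global-in-time inviscid limit of the Navier–Stokes equations for vortex-wave data*, arXiv:2609.32233.

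[Ng2] Trinh T. Nguyen, *The inviscid limit of 2D Navier–Stokes near a self-similar vortex collapse*, arXiv:2610.25367.

[TK] L. Ting, R. Klein, *Viscous Vortical Flows*, Lecture Notes in Physics 374, Springer, 1991.

[Vi] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. 202 (2009).

[We] D. Wei, *Diffusion and mixing in fluid flow via the resolvent estimate*, Sci. China Math. 64 (2021).

[WZ] D. Wei, Z. Zhang, *Enhanced dissipation for the Kolmogorov flow via the hypocoercivity method*, Sci. China Math. 62 (2019).
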